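# A barrier proof of Marcus's weighted estimates for Schrödinger operators with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus proved two-sided weighted $L^1$ estimates for positive super- and subsolutions of $\Delta+V$ in a smooth domain, where $|V|\le \bar a\operatorname{dist}(\cdot,\partial\Omega)^{-2}$. His proof uses the boundary Harnack principle, sharp bounds for the Green and Martin kernels, and an extra hypothesis on the ground state. We obtain the estimates from one supersolution, built using only Hardy's inequality and the interior Harnack inequality. The proof needs no extra hypothesis and works in Lipschitz domains.

## 1. The theorem and previous work

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded Lipschitz domain. Fix $x_0\in\Omega$ and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $L=\Delta+V$, where $V\in C^1(\Omega)$ satisfies the two standing assumptions of [M]: for some $\bar a>0$ and $\gamma>1$,

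$$|V|\le \bar a\,\delta^{-2},\tag{A1}$$

$$\int_\Omega|\nabla\phi|^2\ge\gamma\int_\Omega V\phi^2\qquad\text{for all }\phi\in H^1_0(\Omega).\tag{A2}$$

Hardy's inequality $\int\phi^2/\delta^2\le C_\Omega\int|\nabla\phi|^2$ holds on $H_0^1(\Omega)$ (see [A86]). Hence there is $\kappa=\kappa(\Omega,\gamma)>0$ such that

$$Q(\phi):=\int_\Omega\big(|\nabla\phi|^2-V\phi^2\big)\ \ge\ \Big(1-\frac1\gamma\Big)\int_\Omega|\nabla\phi|^2\ \ge\ 2\kappa\int_\Omega\frac{\phi^2}{\delta^2}.\tag{1}$$

Together with (A1), this makes $Q^{1/2}$ an equivalent norm on $H^1_0(\Omega)$. So $-L$ has a first eigenvalue $\lambda>0$ and a positive eigenfunction, the *ground state* $\Phi=\Phi_V\in H^1_0(\Omega)$:

$$-L\Phi=\lambda\Phi,\qquad \Phi(x_0)=1.$$

The ground state for $V=0$ is denoted by $\Phi_0$.

Let $G$ be the minimal positive Green function of $-L$, and write $G[\tau]=\int G(\cdot,y)\,d\tau(y)$. By [A87], every nonnegative solution of $LH=0$ is a Martin integral $H=K[\nu]$ of a finite positive measure $\nu$ on $\partial\Omega$, normalized so that $\|\nu\|=H(x_0)$. We use this only to state the results in Marcus's notation.

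We write $A\asymp B$ if $C^{-1}B\le A\le CB$, with $C$ independent of $u$, $H$, $\tau$ and $\nu$.

**Theorem.** *Assume (A1) and (A2). Let $W$ be a measurable weight such that*

$$b^{-1}\Phi\le W\le b\,\delta^{-p}\Phi\qquad\text{for some } b>0,\ 0<p<2.$$

**(a)** *For every positive Radon measure $\tau$ in $\Omega$,*
$$\int_\Omega W\,G[\tau]\,dx\asymp\int_\Omega\Phi\,d\tau.$$

**(b)** *For every nonnegative solution $H=K[\nu]$,*
$$\int_\Omega WH\,dx\asymp H(x_0)=\|\nu\|.$$

**(c)** *Let $u\ge0$ be $L$-superharmonic and $\tau=-Lu$. Then $u=G[\tau]+K[\nu]$ for some $\nu\ge0$, and*
$$\int_\Omega Wu\,dx\asymp\int_\Omega\Phi\,d\tau+\|\nu\|<\infty.$$

**(d)** *Let $u\ge0$ be $L$-subharmonic, and suppose that $\tau=Lu$ satisfies $\int\Phi\,d\tau<\infty$. Then $u+G[\tau]=K[\nu]$ for some $\nu\ge 0$, and*
$$\int_\Omega Wu\,dx+\int_\Omega\Phi\,d\tau\asymp\|\nu\|.$$

In a $C^2$ domain $\Phi_0$ is comparable to $\delta$, so Marcus's weight $W=\Phi_V/\Phi_0$ is admissible with $p=1$. Parts (a) and (b) are then the main estimates of [M, §3], and (c) and (d) are [M, Theorem 7.5]. The value $p=2$ cannot be allowed, as $V=0$, $H=1$ in a ball shows.

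### Previous results

Marcus and Nguyen obtained such estimates for Hardy potentials [MN17] and for potentials singular on a boundary submanifold [MN18]. Marcus [M] treated general $V$ in $C^2$ domains under a further hypothesis. For $x,z$ near $\partial\Omega$ on a common normal, with $\delta(z)/\delta(x)$ large, it requires

$$\frac{\Phi(x)}{\Phi(z)}\le c\,\frac{\delta(x)^{\alpha^*}}{\delta(z)^{\alpha}},\qquad 0\le\alpha-\alpha^*<\tfrac12 .\tag{C1}$$

The exponents are positive, as is made explicit in [BMN], where (C1) remains a standing assumption. The sequel [M22] states (c) and (d) for Lipschitz domains with $\Phi_0\ge c\,\delta^{p}$, $p<2$, again under extra conditions on $\Phi$. The proofs in [M] and [M22] start from the pointwise kernel estimates of [M19], which rest on the boundary Harnack principle. They integrate these estimates, region by region, over surfaces parallel to the boundary.

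A second route is available from known theory. Ancona's comparison theorem [A97] implies that the Green functions of $L$ and $L+t\delta^{-p}$ are comparable for small $t>0$; see also the discussion of Pinchover's results in [M19, §1]. Our key inequality (4) follows from this by the resolvent identity. I have not seen this used to remove (C1), and it places the difficulty in a much deeper theorem.

### What is new

The contribution is a direct elementary proof of (4), and a short deduction of the Theorem from it. It uses no boundary Harnack principle, pointwise kernel estimate or perturbation theorem. It also removes (C1) and covers all bounded Lipschitz domains and all $p<2$. The surface-integral estimates of [M] are bypassed and are not reproved.

Two ingredients are borrowed. The function $h$ below is a strong barrier in the sense of Ancona [A86]. Identity (6) underlies Pinchover's supersolution construction (see [DFP, Lemma 5.1]), where it is applied with exponents in $[0,1]$. We apply it with the exponents $1+\varepsilon$ and $-\varepsilon$.

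## 2. Standard facts

**Harnack chains.** If $0<f\in C^2(\Omega)$ and $|\Delta f|\le A\delta^{-2}f$, then

$$C^{-1}\delta^{m}\le f/f(x_0)\le C\delta^{-m},\tag{2}$$

where $C,m>0$ depend only on $A,\Omega,x_0$. Indeed, by scaling, the interior Harnack inequality [GT, Theorem 8.20] holds on all balls $B(x,\delta(x)/8)$ with one constant. In a Lipschitz domain, $x$ is joined to $x_0$ by a chain of $O(1+|\log\delta(x)|)$ such balls. In particular, (2) applies to $\Phi$ and to positive solutions of $LH=0$.

**Riesz decomposition** (see [A90]). The kernel $G$ is symmetric, and $-LG[\tau]=\tau$ whenever $G[\tau]$ is locally integrable. The minimum of two $L$-superharmonic functions is $L$-superharmonic. Every $L$-superharmonic $u\ge0$ is locally integrable and has the form

$$u=G[-Lu]+H,\qquad H\ge0,\quad LH=0.$$

**If $u\le n\Phi$ for a constant $n$, then $H=0$ in this decomposition.** To see this, let $\eta=\min\{1,(\delta/r-1)_+\}$ and test $LH=0$ with $\eta^2H$. Since $\Phi/\delta\in L^2(\Omega)$ by (1),

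$$\lambda\int\eta^2H^2\le Q(\eta H)=\int H^2|\nabla\eta|^2\le4n^2\int_{\{\delta<2r\}}\frac{\Phi^2}{\delta^2}\longrightarrow0\qquad(r\to0).$$

Thus $H=0$. In particular, taking $u=\Phi$,

$$G[\Phi]=\lambda^{-1}\Phi.\tag{3}$$

## 3. The proof

**Lemma.** *For $0<p<2$ there is a constant $C_1$ such that*

$$G[\delta^{-p}\Phi]\le C_1\Phi\quad\text{in }\Omega.\tag{4}$$

*Proof.* By (1), the form $Q_\kappa(\phi)=Q(\phi)-\kappa\int\phi^2/\delta^2$ lies between $Q/2$ and $Q$. The Lax–Milgram theorem therefore gives $h\in H^1_0(\Omega)$ with

$$-Lh=\kappa\delta^{-2}h+\lambda\Phi.$$

The coefficients are locally Lipschitz, so $\Phi,h\in C^2(\Omega)$. We have

$$(-L-\kappa\delta^{-2})(h-\Phi)=\kappa\delta^{-2}\Phi\ge0.$$

Testing with $(\Phi-h)_+$ gives $Q_\kappa((\Phi-h)_+)\le0$, so $h\ge\Phi$. It follows that $|\Delta h|\le C\delta^{-2}h$. Applying (2) to $\Phi$ and to $h$, we find $c,M>0$ with

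$$c\,\delta^{M}\le\Phi/h\le1.\tag{5}$$

Put $\varepsilon=(2-p)/M$ and define

$$v=\Phi^{1+\varepsilon}h^{-\varepsilon},\qquad w=(1+\varepsilon)\Phi-v.$$

By (5), $c^\varepsilon\delta^{2-p}\Phi\le v\le\Phi$. In particular $0<w\le(1+\varepsilon)\Phi$. From $\Delta v/v=\Delta\log v+|\nabla\log v|^2$ we get

$$\frac{Lv}{v}=(1+\varepsilon)\frac{L\Phi}{\Phi}-\varepsilon\frac{Lh}{h}+\varepsilon(1+\varepsilon)\Big|\nabla\log\frac{\Phi}{h}\Big|^2.\tag{6}$$

The right side is at least $-(1+\varepsilon)\lambda+\varepsilon\kappa\delta^{-2}$. Therefore

$$-Lw=(1+\varepsilon)\lambda\Phi+Lv\ \ge\ (1+\varepsilon)\lambda(\Phi-v)+\varepsilon\kappa\delta^{-2}v\ \ge\ \varepsilon\kappa c^\varepsilon\,\delta^{-p}\Phi .$$

So $w$ is a positive supersolution, and the Riesz decomposition gives

$$\varepsilon\kappa c^\varepsilon\,G[\delta^{-p}\Phi]\le G[-Lw]\le w\le(1+\varepsilon)\Phi.\qquad\blacksquare$$

**Proof of (a).** By (3) and (4),

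$$(b\lambda)^{-1}\Phi\le G[W]\le bC_1\Phi.$$

Integrate against $\tau$. By symmetry and Tonelli's theorem, $\int G[W]\,d\tau=\int W\,G[\tau]\,dx$.

**Proof of (b).** Let $u\ge0$ be any $L$-superharmonic function. By §2, $u_n=\min(u,n\Phi)$ is a potential $G[\tau_n]$. By (4), (3) and Tonelli's theorem,

$$\int\delta^{-p}\Phi\,u_n\,dx\le C_1\int\Phi\,d\tau_n=C_1\lambda\int\Phi\,u_n\,dx.$$

The last integral is finite because $u_n\le n\Phi$. Fix $r>0$ with $C_1\lambda r^p\le\frac12$. The contribution of $\{\delta<r\}$ to the right side is then at most half the left side. Absorbing it and letting $n\to\infty$, we obtain

$$\int_\Omega\delta^{-p}\Phi\,u\,dx\le2C_1\lambda\int_{\{\delta\ge r\}}\Phi\,u\,dx<\infty.\tag{7}$$

For $u=H$, the right side is at most $CH(x_0)$ by (2). Conversely, (2) gives $\int\Phi H\,dx\ge C^{-1}H(x_0)$.

**Proof of (c).** Write $u=G[\tau]+H$ and add (a) and (b). Finiteness follows from (7).

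**Proof of (d).** By (a), $G[\tau]$ is locally integrable. Hence $H=u+G[\tau]$ is a nonnegative solution, say $H=K[\nu]$. By (a) and (b),

$$\int Wu\,dx+\int\Phi\,d\tau\ \asymp\ \int W\big(u+G[\tau]\big)\,dx\ \asymp\ \|\nu\|.\qquad\blacksquare$$

## 4. Complements

The Theorem is now proved. This section matches it with the finer points of the statements in [M]. Constants may always depend on $\Omega,x_0,b,p$.

### 4.1. Dependence of the constants

Testing $Q$ with a fixed function gives $\lambda\le C(\bar a)$. So the lower bounds in (a) and (b) depend on $V$ only through $\bar a$.

The upper bounds depend on $V$ only through $\bar a$ and $\gamma$. The one quantity to check is $h(x_0)$, which enters (5). From

$$\tfrac\lambda2\|h\|_2^2\le Q_\kappa(h)=\lambda\int\Phi h$$

and (2), we get $h(x_0)\le C\|h\|_2\le2C\|\Phi\|_2$. By (1), $2\kappa\int\Phi^2/\delta^2\le\lambda\int\Phi^2$, so at least half of $\int\Phi^2$ comes from $\{\delta^2\ge\kappa/\lambda\}$. On that set $\Phi\le C(\bar a,\gamma)$ by (2).

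The dependence on $\gamma$ is not listed in [M], but it is unavoidable in (a), (c) and (d), even under (C1). Take $\Omega$ smooth and $V=\lambda_0-s$, where $\lambda_0$ is the first Dirichlet eigenvalue of $-\Delta$ and $s\downarrow0$. Then $\Phi=\Phi_0$, and (A1) and (C1) hold uniformly. But $G[\Phi_0]=\Phi_0/s$, so the constants in (a) and (c) blow up. For (d), take $u=1$; then $\|\nu\|=1+G[V](x_0)\to\infty$ while the left side stays bounded.

### 4.2. Under (C1), the constant in (b) does not depend on $\gamma$

Let $\Omega$ be $C^2$, let $p=1$, and assume (C1). We show that the same barrier gives (b) with a constant depending only on $\bar a$ and the constants in (C1), as stated in [M].

Fix a thin collar $\{\delta<\beta\}$ with normal coordinates, and regard functions on each normal as functions of $\delta$. By (C1), and by Harnack's inequality when $t/s$ is bounded,

$$\Phi(s)/\Phi(t)\le Cs^{\alpha^*}t^{-\alpha}\qquad(0<s\le t<\beta).$$

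This remains true if both exponents are lowered by the same amount. So we may assume $0<\alpha^*\le\alpha<\frac12$. For $\phi=\Phi f\in C^1_c(\Omega)$ supported in the collar, the Cauchy–Schwarz inequality gives

$$\phi(s)^2\le\int_s^\beta\frac{\Phi(s)^2}{\Phi(t)^2}\,dt\int_0^\beta\Phi^2|f'|^2\,dt\le Cs^{2\alpha^*}\int_0^\beta\Phi^2|f'|^2\,dt.$$

Multiply by $s^{-q}$, where $q=1+\alpha^*\in(1,2)$, and integrate over the collar. For general $\phi=\Phi f\in C_c^1(\Omega)$, a fixed cutoff then gives

$$\int\delta^{-q}\phi^2\le C\int\big(\Phi^2|\nabla f|^2+\phi^2\big)\le C\big(Q(\phi)+\|\phi\|_2^2\big),$$

since $\int\Phi^2|\nabla f|^2=Q(\phi)-\lambda\|\phi\|_2^2$. By density, the form of $L-1$ dominates $2\kappa'\int\delta^{-q}\phi^2$ on $H^1_0(\Omega)$, with $\kappa'>0$ independent of $\gamma$.

Now repeat the Lemma and §4.1 with $L-1$, $\lambda+1$, $\kappa'\delta^{-q}$ in place of $L$, $\lambda$, $\kappa\delta^{-2}$, and with $\varepsilon=(q-1)/M$. A nonnegative solution of $LH=0$ is superharmonic for $L-1$. So (7) applies to it, and gives (b) with a constant independent of $\gamma$.

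### 4.3. The lower bound on a boundary strip

In [M, §3] the lower bound in (a) is also stated with the $dx$-integral restricted to a strip $\{\delta<\beta\}$. To recover it, fix a closed ball $B$ in the strip, and let $u=G[\tau]$ with $\int\Phi\,d\tau<\infty$.

Apply the weak Harnack inequality [GT, Theorem 8.18] to $\min(u,n\Phi)$ along finite chains of balls, and let $n\to\infty$. This gives $\int_{\{\delta\ge\beta\}}u\le C(\bar a,\beta)\int_Bu$. By (3) and (2),

$$\int_\Omega\Phi\,d\tau=\lambda\int_\Omega\Phi\,u\,dx\le C(\bar a,\beta)\int_{\{\delta<\beta\}}W\,G[\tau]\,dx .$$

### 4.4. The boundary trace

In [M], $\nu$ is also described as the boundary trace of $u$. This is the weak limit of $u\,d\omega_n$, where $\omega_n$ is the $L$-harmonic measure at $x_0$ of an exhaustion of $\Omega$. Only the mass of $\nu$ enters the estimates, and it equals $H(x_0)$ in either description. Indeed, $\int H\,d\omega_n=H(x_0)$, while $\int G[\tau]\,d\omega_n\to0$ because the greatest $L$-harmonic minorant of a potential is zero.
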